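\documentclass[rmp,onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\msp}{m_\mathrm{sp}}
\newcommand{\cdiff}{C^+}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ez}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Exact Non-Convexity of the Effective Potential under Broken Continuous Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under broken symmetry, the free energy at fixed magnetization $m$ has a hump of less than volume order. We determine this hump for Heisenberg ferromagnets, classical or quantum with any spin, whose couplings decay as $|x|^{-d-\alpha}$ with $0<\alpha<\min(d,2)$. At every temperature in the ordered phase it equals $\frac{\kappa}{2}L^{d-\alpha}(\msp^2-m^2)$ to leading order, where $L$ is the side of the system, $\msp$ is the spontaneous magnetization and $\kappa$ is explicit. We also prove that the magnetization profile in the non-convex region is a helix, so that translational invariance is broken. The proofs use the Lee--Yang theorem and need no reflection positivity. For classical reflection positive ferromagnets with strictly positive couplings in $d\ge3$, we further obtain the exact hump at $\alpha=2$, and upper and lower bounds of order $L^{d-2}(\msp-m)$ for short-range couplings.
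\end{abstract}

\maketitle

\section{Introduction}

The free energy $C(m)$ of a system whose magnetization per site is held at $m$ is known in field theory as the constraint effective potential. Let the system have side $L$ and volume $V=L^d$, and let a symmetry be spontaneously broken with magnetization $\msp$. For $|m|<\msp$ the density $C/V$ becomes flat in the thermodynamic limit, but $C$ itself has a hump $\cdiff(m)$.\footnote{The Legendre transform of the pressure is convex by construction, and per volume it has the same limit as $C$ \citep{OWY}. In this paper non-convexity always refers to $C$.} \citet{Asanuma} drew the following picture of it.
\begin{itemize}
\item[(A)] The hump diverges with $L$, but is $o(V)$.
\item[(B)] If it is of order $L^{d-\epsilon}$, it vanishes at the edge like the cost of a droplet, as $(\msp-|m|)^{1-\epsilon/d}$.
\item[(C)] The states under the hump break translational invariance.
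\end{itemize}
Point (A) is the main theorem of that paper, and (B) is assumed there as a scenario. Point (C) is argued for field theory and left open for statistical mechanics.

For a class of quantum and classical magnets with continuous symmetry, we will replace (A) by an asymptotic equality, disprove (B), and prove (C).\footnote{Even (A) needs some input from the model. A stack of uncoupled, ordered Ising planes has $\msp>0$, yet its typical total magnetization is $o(V)$.}

When the symmetry is discrete, the hump is the cost of an interface and has a well-developed theory.\footnote{See \citet{Shlosman} for the planar Ising model, \citet{BIV} for a review of the Wulff construction, and \citet{CMP} for long-range Ising chains.} When it is continuous, the expected mechanism is a spin wave as long as the system. \citet{RW} found this saddle point in the $O(N)$ scalar theory, together with the inverted parabola that it produces. \citet{MS} studied the barrier at large $N$, and \citet{EKM} observed the waves in simulations of the three-dimensional $O(2)$ model. The shape that we prove was thus anticipated, but these treatments are approximate or numerical.

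The closest rigorous work that we found in the literature is \citet{OpenAI}. It shows that the magnetization per site of the three-dimensional nearest-neighbor quantum ferromagnet concentrates at length $\msp$ at low temperature. That theorem identifies the typical value. Here we compute the cost of the smaller values.

There are two obstacles. The constraint might be met cheaply by shortening the local magnetization instead of turning it. Moreover the usual tool against long waves, reflection positivity, is not available for quantum ferromagnets. We remove both obstacles with one inequality, derived from the Lee--Yang theorem: among all fields of given mean square, the uniform one has the largest partition function.

Section \ref{sec:main} states and proves the formula for the hump. Section \ref{sec:inside} describes the states in the non-convex region. Section \ref{sec:short} treats classical spins with faster decaying couplings, and section \ref{sec:conclusion} concludes.

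\section{Heisenberg ferromagnets with algebraic couplings}
\label{sec:main}

\subsection{Model and result}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$. On each site we put $\sigma_x=S_x/s$, where $S_x$ is a quantum spin of size $s\in\{\frac12,1,\dots\}$. Alternatively $\sigma_x$ is a classical unit vector in $\mathbb R^3$, and then $\Tr$ means the average over all directions. The coupling $J:\mathbb Z^d\to(0,\infty)$ is even, and
\begin{equation}\label{tail}
\lim_{|x|\to\infty}|x|^{d+\alpha}J(x)=J_\infty\in(0,\infty).
\end{equation}
A summable function on $\mathbb Z^d$ is periodized whenever it is used on $\Lambda$. The value $J(0)$ only shifts the energy. With $\beta=1/T$, define
\begin{align}
H&:=-\frac12\sum_{x,y}J(x-y)\,\sigma_x\cdot\sigma_y,\qquad M:=\sum_x\sigma_x,\qquad \mm:=\frac{(M\cdot M)^{1/2}}{V},\\
p(h)&:=\lim_{L\to\infty}\frac1V\log\Tr e^{-\beta H+hM^3},\qquad \msp:=p'(+0).
\end{align}
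The operator $\mm$ commutes with $H$. Let $\Pi_I$ be its spectral projection onto an interval $I$. The free energy under the constraint $\mm\in I$ exceeds the unconstrained one by
\begin{equation}
\cdiff(I):=-T\log\frac{\Tr \Pi_Ie^{-\beta H}}{\Tr e^{-\beta H}} .
\end{equation}
Its scale is set by the longest spin wave,
\begin{equation}
E_L:=\sum_{x\in\mathbb Z^d}J(x)\Bigl(1-\cos\frac{2\pi x_1}{L}\Bigr).
\end{equation}
For $\alpha<2$ we have $E_L\sim\kappa L^{-\alpha}$, where
\begin{equation}\label{kappa}
\kappa:=J_\infty\int_{\mathbb R^d}\frac{1-\cos2\pi y_1}{|y|^{d+\alpha}}\,dy
=J_\infty\frac{\pi^{\alpha+d/2}\,|\Gamma(-\alpha/2)|}{\Gamma((d+\alpha)/2)} .
\end{equation}

\begin{Theorem}[Exact magnitude of non-convexity]\label{thm:main}
Let $0<\alpha<\min(d,2)$, and let $T$ be any temperature at which $\msp>0$. For $0\le a<b\le\msp$,
\begin{equation}\label{parabola}
\lim_{L\to\infty}\frac{\cdiff([a,b])}{L^{d-\alpha}}=\frac{\kappa}{2}\,(\msp^2-b^2).
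\end{equation}
\end{Theorem}

Shrinking the interval to a point $m$ gives an inverted parabola. Temperature and spin enter it only through $\msp$. Intuitively, the local magnetization keeps the length $\msp$ and precesses once around the torus, with a rotating part of squared length $\msp^2-m^2$. The cost is paid by bonds of length comparable to $L$, and these feel only the local averages of the spins.

We check in section \ref{sec:length} that $\msp>0$ at low temperature. In $d=1,2$ there is no order when $\alpha\ge d$ \citep{MW,Bruno}. In these dimensions the theorem therefore covers every power law that breaks the symmetry.

\subsection{Normalization---modes and blocks}

For a momentum $k\in(-\pi,\pi]^d$ of the torus, put
\begin{equation}
N_k:=\frac1{V^2}\Bigl(\Bigl|\sum_x\cos(k\cdot x)\sigma_x\Bigr|^2+\Bigl|\sum_x\sin(k\cdot x)\sigma_x\Bigr|^2\Bigr),
\end{equation}
where $|X|^2=X\cdot X$. Then $N_k\ge0$, $N_0=\mm^2$ and $\sum_kN_k\le3$. For a real even kernel $K$ on $\Lambda$, with $\hat K(k)=\sum_xK(x)\cos (k\cdot x)$, let
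\begin{equation}
Q(K):=\frac12\sum_{x,y}K(x-y)\,\sigma_x\cdot\sigma_y=\frac V2\sum_k\hat K(k)N_k .
\end{equation}
In particular $\|Q(K)\|\le\frac32V\|K\|_1$. We write
\begin{equation}
Z_K(h):=\Tr e^{Q(K)+hM^3},\qquad p_K(h):=\frac{\log Z_K(h)}V,\qquad P(K):=p_K(0).
\end{equation}
The state proportional to $e^{Q(K)}$ is $\rho_K$, and $\rho:=\rho_{\beta J}$ is the Gibbs state.

Let $D(\omega\|\omega')$ be the relative entropy. We use two standard inequalities, for self-adjoint $A$ and a projection $\Pi$:
\begin{align}
\omega(A)&\le D(\omega\|\rho_K)+\log\Tr e^{Q(K)+A}-VP(K),\label{gibbs}\\
-\omega(\Pi)\log\omega'(\Pi)&\le D(\omega\|\omega')+\log2.\label{proj}
\end{align}
The constrained state $\rho_I:=\Pi_I\rho/\rho(\Pi_I)$ has $D(\rho_I\|\rho)=\beta\cdiff(I)$.

For $1\le\ell\le L$, cut each side of $\Lambda$ into intervals of length $\ell$, except for a last one of length in $[\ell,2\ell)$. This divides $\Lambda$ into blocks $B$, with magnetizations $M_B$. Consider the kernel which is $1/|B|$ when $x,y$ lie in the same block $B$, and zero otherwise. Let $\phi_\ell(x-y)$ be its average over all translations. Then $0\le\phi_\ell\le\ell^{-d}$, and $\phi_\ell$ vanishes unless $|x|_\infty<2\ell$. The block kernel is an orthogonal projection that fixes constants, so
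\begin{equation}
0\le\hat\phi_\ell\le1,\qquad 1-\hat\phi_\ell(k)\le 2d\,\ell^2|k|^2 .
\end{equation}
The squared magnetization at scale $\ell$ is measured by
\begin{equation}
q_\ell:=\frac2VQ(\phi_\ell)=\sum_k\hat\phi_\ell(k)N_k\ge N_0=q_L .
\end{equation}

\subsection{Three consequences of the Lee--Yang theorem}

In this subsection $K(x)\ge0$ for all $x$.

\begin{Lemma}[The uniform field is optimal]\label{lem:field}
All zeros of $Z_K$ are imaginary. For any $h_x\in\mathbb R^3$,
\begin{equation}\label{rms}
Y(h):=\Tr\bigl[e^{Q(K)}e^{\sum_xh_x\cdot\sigma_x}\bigr]\le Z_K(\bar h),\qquad \bar h^2:=\frac1V\sum_x|h_x|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
We treat quantum spins. The classical case follows, with Hurwitz's theorem, by letting $s\to\infty$ at fixed $L$, since normalized traces converge to classical averages \citep{Lieb}.

Write $S_x$ as a sum of $2s$ spins $\frac12$, restricted to their symmetric subspace \citep{Toth,Nachtergaele}. The scalar product of two spins $\frac12$ is $\pi_{ij}/2-1/4$, where $\pi_{ij}$ exchanges them. The projection onto the symmetric subspaces is $\lim_{u\to\infty}\exp[u\sum(\pi_{ij}-1)]$, the sum being over pairs on a common site. By Trotter's formula, $e^{Q(K)}$ times this projection is a limit of positive multiples of products of factors $1+t\pi_{ij}$ with $t\ge0$.

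(i) \emph{Directions.} It follows that $Y(h)$ is a nonnegative combination of terms indexed by permutations. In each term, every cycle contributes the trace of a product of $2\times2$ matrices, one for each of its members $i$. These have determinant $1$ and norm $e^{|h_i|/2s}$, where $h_i$ is the field on the site of $i$. The trace therefore has modulus at most $2\cosh(\sum_i|h_i|/2s)$, which is its value for parallel fields. So it suffices to treat fields along the third axis. We write $h_x\ge0$ for their strengths.

(ii) \emph{Zeros.} This step is the argument of \citet{Asano}; see also \citet{SF} and \citet{DN}. We repeat it because the field in $Y$ stands in a separate exponential. Let $\xi_i=1$ mark a down spin and $\xi_i=0$ an up spin. Call a matrix $A$ admissible if $\sum_{\xi,\xi'}A_{\xi\xi'}\zeta^\xi\zeta'^{\xi'}$ has no zero in the open unit polydisc.

The matrix $1+t\pi_{12}$ is admissible. Indeed, a zero would require
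\[
\frac{(1+\zeta_1\zeta_1')(1+\zeta_2\zeta_2')}{(1+\zeta_1\zeta_2')(1+\zeta_2\zeta_1')}=-t ,
\]
which forces $t>0$. The left side is a cross-ratio, so $\zeta_1,\zeta_2$ would separate $-1/\zeta'_1,-1/\zeta'_2$ on a circle. This is impossible, since only the first two points lie in the unit disc.

Asano's contraction lemma says that if $c_0+c_1\zeta+c_2\zeta'+c_3\zeta\zeta'$ has no zero in the unit bidisc, then $c_0+c_3\zeta$ has none in the unit disc. Contract the column variables of one matrix with the row variables of the next, and let the contracted variables tend to $1$. By Hurwitz's theorem our products $A$ are admissible, as $A_{00}>0$. Contracting rows with columns then shows that $\sum_\xi A_{\xi\xi}\zeta^\xi$ has no zero in the polydisc. Hurwitz's theorem applies once more to the Trotter limit, as $Y>0$ for real fields.

Thus $Y(h)$ is $e^{\sum_xh_x}$ times a polynomial in the variables $\zeta_x=e^{-h_x/s}$, of degree at most $2s$ in each, with no zero when all $\Re h_x>0$. For a uniform field $Y=Z_K$, because $M^3$ commutes with $Q(K)$. Since $Z_K$ is even, its zeros are imaginary.

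(iii) \emph{Concavity.} Put $f=\log Y$ on $\{\Re h_x>0\}$, and denote derivatives by subscripts. In terms of the roots $\zeta^{(j)}$ in the variable $\zeta_x$,
\[
f_x=1-\frac1s\sum_j\frac{\zeta_x}{\zeta_x-\zeta^{(j)}} .
\]
Each fraction has real part less than $\frac12$, because $|\zeta^{(j)}|\ge1>|\zeta_x|$. Hence $\Re f_x\ge0$.

Fix real $h_y>0$, choose a sign for each $y$, and evaluate $f_x$ at the fields $h_y\bigl(\frac{1+u}{1-u}\bigr)^{\pm1}$. The result is a holomorphic function $F$ on $|u|<1$ with $\Re F\ge0$, so $|F'(0)|\le2F(0)$. The best choice of signs gives
\[
\sum_y|f_{xy}|\,h_y\le f_x .
\]
For real $a_x$ it follows, using $2|a_xa_y|\le a_x^2+a_y^2$, that
\[
\sum_{x,y}f_{xy}h_xh_ya_xa_y-\sum_xf_xh_xa_x^2\le0 .
\]
The left side is the Hessian of $f$ in the variables $h_x^2$, evaluated on the vector $(2h_x^2a_x)$. So $f$ is concave in these variables. Averaging $(h_x^2)$ over translations proves \eqref{rms}.
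\end{proof}

Next we introduce the pressure in the presence of an additional mean-field coupling $\epsilon>0$,
\begin{equation}
\Phi_K(\epsilon):=\max_{h\ge0}\Bigl[p_K(h)-\frac{h^2}{2\epsilon}\Bigr].
\end{equation}

\begin{Lemma}[No kink]\label{lem:kink}
For $0\le t\le\epsilon/2$,
\[
\Phi_K(\epsilon+t)+\Phi_K(\epsilon-t)-2\Phi_K(\epsilon)\le4t^2/\epsilon .
\]
\end{Lemma}

\begin{proof}
As in \citet{Newman}, Hadamard's theorem gives $Z_K(h)=Z_K(0)\prod_j(1+h^2/y_j^2)$ with real $y_j$. Put $w=h^2$ and $g(w)=h/p_K'(h)$. Then
\[
\frac1{g(w)}=\frac2V\sum_j\frac1{w+y_j^2}.
\]
So $g$ is increasing, and it is concave by the Cauchy--Schwarz inequality. Also $g(w)\ge\sqrt w$, because $p_K'\le1$. The tangent at $w$ therefore gives $\sqrt{\tilde w}\le g(w)+g'(w)\tilde w$ for all $\tilde w\ge0$. Taking $\tilde w=4g(w)^2$ yields $g'\ge1/(4g)$.

The maximum in $\Phi_K(\epsilon)$ is attained at $w(\epsilon)=g^{-1}(\epsilon)$ if $\epsilon>g(0)$, and at $w(\epsilon)=0$ otherwise. Hence $w(\epsilon)$ is locally Lipschitz, with $w'\le4\epsilon$. Since $\Phi_K'=w/(2\epsilon^2)$, we get $\Phi_K''\le2/\epsilon$ almost everywhere. Integrating twice proves the lemma.
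\end{proof}

The third lemma says that the range of a weak coupling hardly matters. It is a version of the argument of \citet{LP}, in which Lemma \ref{lem:field} gives an error uniform in $L$.

\begin{Lemma}[Independence of the range]\label{lem:range}
For $1\le\ell\le L$, with a constant $c$ depending only on $d$ and $s$,
\begin{equation}
\Phi_K(\epsilon)\le P(K+\epsilon\phi_\ell)\le\Phi_K(\epsilon)+r_\ell(\epsilon),\qquad r_\ell(\epsilon):=c\,\ell^{-d}(\epsilon+\log2\ell).
\end{equation}
\end{Lemma}

\begin{proof}
The lower bound follows from $\epsilon Q(\phi_\ell)\ge\epsilon|M|^2/2V\ge hM^3-Vh^2/2\epsilon$.

For the upper bound, convexity of $\log\Tr\exp$ lets us undo the average over translations. The Golden--Thompson inequality then gives
\begin{equation}\label{GT}
e^{VP(K+\epsilon\phi_\ell)}\le\Tr\Bigl[e^{Q(K)}\prod_Be^{\epsilon|M_B|^2/2|B|}\Bigr].
\end{equation}
Take a block with $n$ sites. Let $\mu\in[0,n]$ be its total spin divided by $s$, or $\mu=|M_B|$ for classical spins. In both cases $|M_B|^2\le\mu^2+2n$. The average of $e^{\psi\cdot M_B}$ over the directions of $\psi\in\mathbb R^3$ is a function of $\mu$. For quantum spins it is at least $e^{|\psi|\mu}/(2sn+1)$, by Schur's lemma. For classical spins and $|\psi|\le\epsilon$ it is at least $e^{|\psi|\mu}/(2\epsilon n+1)$. Moreover, if $|\psi|=\epsilon j/n$, then
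\[
|\psi|\mu-\frac{n|\psi|^2}{2\epsilon}=\frac{\epsilon\mu^2}{2n}-\frac{\epsilon(\mu-j)^2}{2n}.
\]
Let $\psi$ be random, with uniform direction and with $j$ uniform in $\{0,\dots,n\}$. Keeping the $j$ nearest to $\mu$, we obtain the operator inequality
\[
e^{\epsilon|M_B|^2/2n}\le e^{c'(\epsilon+\log2n)}\,\mathbb E\,e^{\psi\cdot M_B-n|\psi|^2/2\epsilon}.
\]
Insert it in \eqref{GT}, with independent $\psi_B$ for the at most $V\ell^{-d}$ blocks. For each value of the $\psi_B$ let $h_x=\psi_B$ on $B$. By Lemma \ref{lem:field}, the resulting term obeys $Y(h)e^{-V\bar h^2/2\epsilon}\le e^{V\Phi_K(\epsilon)}$.
\end{proof}

\subsection{The length of the magnetization}
\label{sec:length}

Suppose $\|K-\beta J\|_1\to0$ as $L\to\infty$. Then $p_K\to p$ locally uniformly, and $\Phi_K(t)$ tends to $\Phi(t):=\max_h[p(h)-h^2/2t]$. Convexity of $p$ gives
\begin{equation}\label{Phi}
\Phi(t)\ge p(0)+\tfrac t2\msp^2,\qquad \Phi(t)=p(0)+\tfrac t2\bigl(\msp^2+o(1)\bigr)\quad(t\searrow0).
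\end{equation}
From now on $\omega$ denotes a sequence of states indexed by $L$.

\begin{Lemma}[The magnetization is not longer]\label{lem:upper}
For any even summable $J\ge0$, if $D(\omega\|\rho)=o(V)$, then
\[
\limsup_{\ell\to\infty}\limsup_{L\to\infty}\omega(q_\ell)\le\msp^2 .
\]
\end{Lemma}

\begin{proof}
Use \eqref{gibbs} with $A=tQ(\phi_\ell)$, and then Lemma \ref{lem:range}. This gives $\frac t2\limsup_L\omega(q_\ell)\le\Phi(t)-p(0)+r_\ell(t)$. Let $\ell\to\infty$, and then $t\to0$.
\end{proof}

\begin{Lemma}[Nor is it shorter]\label{lem:order}
Assume \eqref{tail} with $0<\alpha<d$, and fix $\eta>0$. If $K\ge\eta\beta J$ and $\|K-\beta J\|_1\to0$, then $\rho_K(N_0)\to\msp^2$.
\end{Lemma}

\begin{proof}
We have $D(\rho_K\|\rho)\le3V\|K-\beta J\|_1$, so Lemma \ref{lem:upper} gives the upper bound.

By \eqref{tail} and $J>0$, there is $c_0>0$ such that $\epsilon:=c_0\eta\beta\ell^{-\alpha}$ satisfies $K\ge\epsilon\phi_{\ell'}$ whenever $\ell\le\ell'\le\min(2\ell,L)$. Put $r=r_\ell(\epsilon)$. Since $\alpha<d$, the ratio $r/\epsilon$ decays like a power of $\ell$.

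We first compare different scales. Apply Lemma \ref{lem:range} twice to $K'=K-\epsilon\phi_{\ell'}\ge0$:
\[
P(K'+\epsilon\phi_\ell)\le\Phi_{K'}(\epsilon)+r\le P(K)+r .
\]
By \eqref{gibbs} with $\omega=\rho_K$, the left side is at least $P(K)+\frac\epsilon2\rho_K(q_\ell-q_{\ell'})$. Thus $\rho_K(q_\ell-q_{\ell'})\le2r/\epsilon$. Double the scale until it reaches $L$, and sum. With $c$ independent of $L$ and $\beta$, we find
\begin{equation}\label{infrared}
\rho_K(q_\ell)-\rho_K(N_0)\le c\,\bigl(\ell^{-d}+T\ell^{\alpha-d}\log2\ell\bigr).
\end{equation}

It remains to bound $\rho_K(q_\ell)$ from below. Let $\Psi(u)=P(K+u\phi_\ell)$, and let $t=\tau\epsilon$ with $0<\tau\le\frac12$. Lemmas \ref{lem:kink} and \ref{lem:range}, applied to $K-\epsilon\phi_\ell$, give
\[
\Psi(t)+\Psi(-t)-2\Psi(0)\le4t^2/\epsilon+4r .
\]
As $\Psi$ is convex,
\[
\tfrac t2\rho_K(q_\ell)=t\Psi'(0)\ge\Psi(0)-\Psi(-t)\ge\Psi(t)-\Psi(0)-4t^2/\epsilon-4r .
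\]
Now $\Psi(t)\ge\Phi_K(t)$ by Lemma \ref{lem:range}, and $\Psi(0)\to p(0)$. So \eqref{Phi} implies
\[
\liminf_{L\to\infty}\rho_K(q_\ell)\ge\msp^2-8\tau-\frac{8r}{\tau\epsilon}.
\]
Combine this with \eqref{infrared}, and let $\ell\to\infty$ and then $\tau\to0$.
\end{proof}

Subtracting a squared block magnetization, and using the absence of zeros to exclude a shorter magnetization, is also the strategy of \citet{OpenAI}. Our task is easier on this point, because the subtraction leaves all couplings ferromagnetic.

Inequality \eqref{infrared} also shows that Theorem \ref{thm:main} is not empty. As $T\to0$, the energy per site tends to its minimum uniformly in $L$. Since $J>0$ and $\sigma_x\cdot\sigma_y\le1$ for $x\ne y$, this forces $\rho(q_\ell)\ge1-o(1)$ for fixed $\ell$. Hence $\msp\to1$.

\subsection{Upper bound---the cost of a helix}
\label{sec:helix}

We twist an aligned state slowly, in the manner of \citet{MW}. For later use we allow $\alpha=2<d$ here. Let $\ez$ be the third axis of spin space.

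\emph{The aligned state.} Choose $h$ with $1/V\ll h\ll E_L$, and let $\rho^h$ be proportional to $\rho\,e^{hM^3}$. Then $D(\rho^h\|\rho)\le hV=o(VE_L)$.

Fix a small $\delta>0$. Since $\rho(\mm^2)\to\msp^2$, the event $\mm\ge\msp-\delta$ has $\rho$-probability bounded away from zero. Given $\mm$, the component $M^3$ is uniformly distributed over its range. So the same holds for the event $M^3\ge(\msp-2\delta)V$. By convexity,
\[
h\rho^h(M^3)\ge\log\rho(e^{hM^3})\ge hV(\msp-2\delta)-O(1).
\]
Thus $\liminf\rho^h(M^3/V)\ge\msp$. Together with Lemma \ref{lem:upper}, this gives
\begin{equation}\label{aligned}
\rho^h\bigl(|M/V-\msp\ez|^2\bigr)\to0,\qquad
\lim_{k_0\to0}\limsup_{L\to\infty}\sum_{0<|k|\le k_0}\rho^h(N_k)=0 .
\end{equation}

\emph{The twist.} Fix $m$ in the interior of $I=[a,b]$, and a unit vector $\ee$ with $\ee\cdot\ez=m/\msp$. Let $R_x$ be the rotation about $\ee$ by the angle $\theta_x=2\pi x_1/L$. Let $\omega$ be the state obtained from $\rho^h$ by the unitary, or measure-preserving, map $\sigma_x\mapsto R_x\sigma_x$.

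The entries of $R_x$ are trigonometric polynomials in $\theta_x$, and the spatial average of $\msp R_x\ez$ is $m\ee$. By \eqref{aligned}, $X:=M/V-m\ee$ satisfies $\omega(|X|^2)\to0$. Since $\mm^2-m^2=|X|^2+2m\,\ee\cdot X$, it follows that $\omega(\Pi_I)\to1$. The twist preserves entropy, so $D(\omega\|\rho)=D(\rho^h\|\rho)+\beta[\omega(H)-\rho^h(H)]$. Hence \eqref{proj} yields
\begin{equation}\label{trial}
(1-o(1))\,\cdiff(I)\le\omega(H)-\rho^h(H)+o(VE_L).
\end{equation}

\emph{The energy.} For $x\ne y$ the matrix $\rho^h(\sigma_x^i\sigma_y^j)$ is symmetric, because the point reflection exchanging $x$ and $y$ preserves $\rho^h$. The terms containing $\sin(\theta_x-\theta_y)$ therefore drop out, and
\begin{equation}\label{energy}
\omega(H)-\rho^h(H)=\frac V2\sum_k\hat G(k)\rho^h(N_k^\perp),\qquad G(x):=J(x)(1-\cos\theta_x).
\end{equation}
Here $N_k^\perp\le N_k$ is formed from the spin components orthogonal to $\ee$, and $|\hat G(k)|\le\hat G(0)=E_L$.

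For each lattice unit vector $e_j$ we have
\[
\sum_{x\in\mathbb Z^d}|G(x+e_j)-G(x)|=o(E_L).
\]
Indeed $J(x+e_j)/J(x)\to1$ at infinity, bounded sets contribute $O(L^{-2})$, and the increments of the cosine contribute $O(L^{-2}+L^{-1-\alpha}\log L)$. Consequently $\hat G(k)=o(E_L)$ uniformly for $|k|\ge k_0$.

By \eqref{aligned}, only $k=0$ survives in \eqref{energy}, and $\rho^h(N_0^\perp)\to\msp^2-m^2$. Letting $m\nearrow b$, we conclude that
\begin{equation}\label{upper}
\limsup_{L\to\infty}\frac{\cdiff([a,b])}{VE_L}\le\frac12(\msp^2-b^2).
\end{equation}

\subsection{Lower bound---no state is cheaper}

We return to $\alpha<\min(d,2)$.

\begin{Lemma}[Cost of an arbitrary state]\label{lem:cost}
Suppose that, along a sequence of sizes, $D(\omega\|\rho)=O(L^{d-\alpha})$ and $\omega(N_{2\pi n/L})\to\nu_n$ for every $n\in\mathbb Z^d$. Then
\begin{equation}\label{cost}
\sum_n\nu_n=\msp^2,\qquad \liminf\frac{T\,D(\omega\|\rho)}{L^{d-\alpha}}\ge\frac\kappa2\sum_n|n|^\alpha\nu_n .
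\end{equation}
\end{Lemma}

\begin{proof}
For fixed $\ell$ and $n$ we have $\hat\phi_\ell(2\pi n/L)\to1$. So Lemma \ref{lem:upper} gives $\sum_n\nu_n\le\msp^2$.

Fix $0<\eta<1$, and split off the longest bonds:
\[
W(x):=(1-\eta)\beta J(x)\,\mathbf 1_{|x|>\eta L},\qquad K:=\beta J-W .
\]
Lemma \ref{lem:order} applies to $K$. Hence $\rho_K(N_0)\to\msp^2$, and by the bound just proved $\rho_K(N_{2\pi n/L})\to0$ for $n\ne0$. Inequality \eqref{gibbs} for the state $\rho_K$ gives $V[P(\beta J)-P(K)]\ge\rho_K(Q(W))$. Therefore
\begin{align}
D(\omega\|\rho)&=D(\omega\|\rho_K)-\omega(Q(W))+V[P(\beta J)-P(K)]\nonumber\\
&\ge\frac V2\sum_k\hat W(k)\bigl[\rho_K(N_k)-\omega(N_k)\bigr].\label{split}
\end{align}

The step function $y\mapsto L^{d+\alpha}W(\lfloor Ly\rfloor)$ converges in $L^1(\mathbb R^d)$. So $L^\alpha\hat W(2\pi n/L)$ tends to
\[
u(n):=(1-\eta)\beta J_\infty\int_{|y|>\eta}\frac{\cos(2\pi n\cdot y)}{|y|^{d+\alpha}}\,dy .
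\]
For $|n|_\infty\le L/2$, the Fourier transform of the step function is $L^\alpha\hat W(2\pi n/L)$ times a factor of modulus at least $(2/\pi)^d$. By the Riemann--Lebesgue lemma, $L^\alpha\hat W(2\pi n/L)$ is thus uniformly small for large $|n|$ and $L$. As $\sum_kN_k\le3$, we may pass to the limit in \eqref{split}:
\[
\liminf\frac{2D(\omega\|\rho)}{L^{d-\alpha}}\ge u(0)\Bigl(\msp^2-\sum_n\nu_n\Bigr)+\sum_n\bigl(u(0)-u(n)\bigr)\nu_n .
\]
All terms on the right are nonnegative. Let $\eta\searrow0$. Then $u(0)\to\infty$, which forces the first claim. Also $u(0)-u(n)\nearrow\beta\kappa|n|^\alpha$ by \eqref{kappa}, which gives the second.
\end{proof}

By \eqref{upper}, the lemma applies to $\omega=\rho_I$ along any subsequence on which the $\nu_n$ exist. In this state $\nu_0\le b^2$, so
\begin{equation}\label{chain}
\sum_n|n|^\alpha\nu_n\ge\sum_{n\ne0}\nu_n=\msp^2-\nu_0\ge\msp^2-b^2 .
\end{equation}
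Since $TD(\rho_I\|\rho)=\cdiff(I)$, this matches \eqref{upper}. Theorem \ref{thm:main} is proved. $\square$

\section{Inside the non-convex region}
\label{sec:inside}

\subsection{Loss of translational invariance}

For a Riemann integrable $g:(\mathbb R/\mathbb Z)^d\to\mathbb R^3$, put $X(g)=V^{-1}\sum_xg(x/L)\cdot\sigma_x$. These observables have norm at most $\int|g|+o(1)$, and their commutators are $O(1/V)$. Along subsequences, their joint moments in any states therefore converge to those of $\int g\cdot v$, where $v$ is a random function with $|v|\le1$. We call $v$ a limiting profile.

\begin{Theorem}[The constrained state is a helix]\label{thm:helix}
In the setting of Theorem \ref{thm:main}, let $b<\msp$. Every limiting profile of $\rho_{[a,b]}$ is almost surely of the form
\begin{equation}
v(y)=b\,\ee+\sqrt{\msp^2-b^2}\,\bigl(\ee'\cos2\pi y_j+\ee''\sin2\pi y_j\bigr),
\end{equation}
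with a random direction $j\in\{1,\dots,d\}$ and a random orthonormal frame $(\ee,\ee',\ee'')$.
\end{Theorem}

\begin{proof}
The Fourier coefficients of $v$ satisfy $\mathbb E|\hat v_n|^2=\nu_n$. By Theorem \ref{thm:main} and \eqref{cost}, equality holds throughout \eqref{chain}. Hence $\nu_0=b^2$, and $\nu_n=0$ for $|n|>1$. As $|\hat v_0|\le b$ almost surely, we get $|\hat v_0|=b$ and
\[
v(y)=\hat v_0+\sum_j(A_j\cos2\pi y_j+A'_j\sin2\pi y_j).
\]

We next show $|v|\le\msp$. Take a macroscopic cube $B$ and a unit vector $\mathbf n$. Remove all bonds between $B$ and its complement, and let $\rho'$ be the resulting Gibbs state. This changes $H$ by $o(V)$ in norm, so $D(\rho_I\|\rho')=o(V)$. The new Hamiltonian commutes with $M_B$, and
\[
|B|^{-1}\log\rho'(e^{h\,\mathbf n\cdot M_B})\to p(h)-p(0).
\]
Chebyshev's inequality with small $h>0$ shows that the event $\mathbf n\cdot M_B>(\msp+\delta)|B|$ has $\rho'$-probability exponentially small in $V$. By \eqref{proj}, its $\rho_I$-probability tends to zero. Taking countably many $B$, $\mathbf n$ and $\delta$ gives $|v|\le\msp$. But $\mathbb E\int|v|^2=\sum_n\nu_n=\msp^2$, so $|v|=\msp$ everywhere, almost surely.

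Thus the nonzero Fourier modes of $|v|^2$ vanish. The modes $2e_j$ give $|A_j|=|A_j'|$ and $A_j\perp A_j'$. The modes $e_j$ give $\hat v_0\perp A_j,A_j'$. The modes $e_i\pm e_j$ show that the planes belonging to different $j$ are orthogonal. In $\mathbb R^3$ there is room for only one such plane.
\end{proof}

The constrained state is translation invariant only as a mixture of these profiles. This proves (C) for our models.

\subsection{The edge of the region}

For small $\Delta m=\msp-m$, formula \eqref{parabola} behaves as $\kappa\msp L^{d-\alpha}\Delta m$. It is linear in $\Delta m$, whereas (B) would give the larger power $(\Delta m)^{1-\alpha/d}$. A weak wave over the whole system is cheaper than a droplet.

\citet{Asanuma} deduced a shifted first-order transition near $\msp$ from (B). That deduction does not apply to these models. Note that we send $L\to\infty$ at fixed $\Delta m$, so we make no claim about the regime in which $\Delta m$ vanishes with $L$.

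\section{Faster decaying couplings}
\label{sec:short}

\subsection{Definition and result}

Now let the spins be classical, $d\ge3$, and $L$ even. Let $J>0$ be summable, have the symmetry of the cubic lattice, and be reflection positive. Examples are $J(x)=|x|^{-d-\alpha}$ for any $\alpha>0$, and the nearest-neighbor coupling plus an arbitrarily small positive multiple of $e^{-|x|_1}$.

We use reflection positivity only through Gaussian domination \citep{FSS,FILS}. It states that, if $f:\Lambda\to\mathbb R^3$ has sum zero, then
\begin{equation}\label{GD}
\rho\bigl(e^{\sum_xf_x\cdot\sigma_x}\bigr)\le\exp\Bigl(\frac T2\langle f,E^{-1}f\rangle\Bigr),
\end{equation}
where $E$ is the Fourier multiplier $E(k)=\hat J(0)-\hat J(k)$.

\begin{Theorem}[Marginal and short-range couplings]\label{thm:short}
Let $T$ be any temperature at which $\msp>0$, and let $0\le a<b\le\msp$.

(i) If \eqref{tail} holds with $\alpha=2$, then $VE_L\asymp L^{d-2}\log L$ and
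\[
\lim_{L\to\infty}\frac{\cdiff([a,b])}{VE_L}=\frac12(\msp^2-b^2).
\]

(ii) If $\sum_x|x|^2J(x)<\infty$, then $VE_L\sim\frac{2\pi^2}{d}L^{d-2}\sum_x|x|^2J(x)$ and
\[
\frac12(\msp^2-b^2)\le\liminf_{L\to\infty}\frac{\cdiff([a,b])}{VE_L}\le\limsup_{L\to\infty}\frac{\cdiff([a,b])}{VE_L}\le1-\frac b{\msp}.
\]
\end{Theorem}

\begin{proof}
\emph{All pure phases have length $\msp$.} We use the variational principle and the ergodic decomposition of equilibrium states \citep[Chaps.~14--16]{Georgii}. Let $\gamma$ be an ergodic equilibrium state on $\mathbb Z^d$, rotated so that its magnetization is $\mu\ez$ with $0\le\mu\le\msp$. Let $\gamma_+$ be one with $\mu=\msp$. In infinite volume $q_\ell$ is the squared average of the spins over a cube of side $\ell$. So $\gamma(q_\ell)\ge\mu^2$, and $\gamma(q_\ell)\to\mu^2$ as $\ell\to\infty$.

Given $\ell$, choose $\epsilon>0$ so small that $K=\beta J-\epsilon\phi_\ell\ge0$. Using $\gamma$ as a trial state for $p_K(\epsilon'\mu)$ gives
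\[
\liminf_{L\to\infty}\Phi_K(\epsilon')\ge p(0)+\tfrac{\epsilon'}2\mu^2-\tfrac\epsilon2\gamma(q_\ell).
\]
Use this with $\epsilon'=(1-\tau)\epsilon$ for $\gamma$, and with $\epsilon'=(1+\tau)\epsilon$ for $\gamma_+$. By Lemma \ref{lem:range}, $\Phi_K(\epsilon)\le P(\beta J)\to p(0)$. Lemma \ref{lem:kink} therefore gives
\[
(1+\tau)\msp^2-\gamma_+(q_\ell)+(1-\tau)\mu^2-\gamma(q_\ell)\le8\tau^2 .
\]
Letting $\ell\to\infty$, we find $\msp^2-\mu^2\le8\tau$. As $\tau>0$ is arbitrarily small, $\mu=\msp$.

If $\omega$ is translation invariant and $D(\omega\|\rho)=o(V)$, then its local limits are equilibrium states. Hence, for every $\ell$,
\begin{equation}\label{modulus}
\liminf_{L\to\infty}\omega(q_\ell)\ge\msp^2 .
\end{equation}

\emph{The cost of nonzero modes.} In both cases of the theorem, $E(k)\ge(1-o(1))E_L$ uniformly over the nonzero momenta of the torus, and $E(k)\ge c|k|^2$. Fix $0<\lambda<1$, and put $A=\frac12\lambda\beta VE_L(q_\ell-N_0)$. Then $e^A$ is the average of $e^{\sum_x f_x\cdot\sigma_x}$ over a Gaussian field $f$ of sum zero. Each component of $f$ has covariance $\lambda\beta E_L\hat\phi_\ell(k)$ for $k\ne0$. By \eqref{GD}, for large $L$,
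\[
\log\rho(e^A)\le-\frac32\sum_{k\ne0}\log\Bigl(1-\frac{\lambda E_L\hat\phi_\ell(k)}{E(k)}\Bigr)\le c_\lambda VE_L\,\ell^{2-d}.
\]
For the last step, split the sum at $|k|=1/\ell$, and use $\hat\phi_\ell\le1$ and $\sum_k\hat\phi_\ell(k)\le V\ell^{-d}$.

Now insert $A$ in \eqref{gibbs} and use \eqref{modulus}. Let $L\to\infty$, then $\ell\to\infty$, then $\lambda\to1$. For $\omega$ as in \eqref{modulus}, we obtain
\begin{equation}\label{shortlower}
\liminf_{L\to\infty}\Bigl[\frac{T\,D(\omega\|\rho)}{VE_L}+\frac12\omega(N_0)\Bigr]\ge\frac12\msp^2 .
\end{equation}
With $\omega=\rho$, this and Lemma \ref{lem:upper} give $\rho(N_0)\to\msp^2$. So the construction of section \ref{sec:helix} is available, up to \eqref{trial}.

\emph{Upper bounds.} In case (i), the bound is \eqref{upper}. In case (ii), redefine $R_x$ as the rotation about $\ez$ by $-\theta_x$, followed by the rotation about $\ee$ by $\theta_x$. This leaves $R_x\ez$ unchanged, so \eqref{trial} still holds. Now $\|R_x-R_y\|\le|\ee-\ez|\,|\theta_x-\theta_y|$. By the symmetry of the matrix $\rho^h(\sigma_x^i\sigma_y^j)$,
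\begin{align*}
\rho^h(\sigma_x\cdot\sigma_y-R_x\sigma_x\cdot R_y\sigma_y)&=\tfrac12\rho^h\bigl((R_x-R_y)\sigma_x\cdot(R_x-R_y)\sigma_y\bigr)\\
&\le(1-m/\msp)(\theta_x-\theta_y)^2 .
\end{align*}
Summing over bonds gives $\omega(H)-\rho^h(H)\le(1+o(1))VE_L(1-m/\msp)$. Let $m\nearrow b$.

\emph{Lower bounds.} The upper bounds show $D(\rho_I\|\rho)=o(V)$. Apply \eqref{shortlower} to $\rho_I$, for which $\rho_I(N_0)\le b^2$.
\end{proof}

\subsection{Discussion}

For classical spins with $J(x)=|x|^{-d-\alpha}$, Theorems \ref{thm:main} and \ref{thm:short} give the order of the hump for every $d$ and $\alpha$ that allow symmetry breaking. It is $L^{d-\min(\alpha,2)}$, with an extra factor $\log L$ at $\alpha=2$. In every case the hump vanishes linearly at the edge.

The two bounds in (ii) differ by the factor $2/[\msp(\msp+b)]$, which is close to $1$ at low temperature near the edge. We expect a parabola here too, with a coefficient given by the spin stiffness, but we have not proved it. Our argument also leaves out the purely nearest-neighbor model, where $J$ has zeros, and quantum spins with $\alpha\ge2$.

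\section{Conclusion}
\label{sec:conclusion}

We computed the non-convex part of the free energy for quantum and classical Heisenberg ferromagnets with $0<\alpha<\min(d,2)$, throughout the ordered phase. Where only the bounds $1\ll\cdiff\ll V$ had been claimed, it equals $\frac\kappa2L^{d-\alpha}(\msp^2-m^2)$ to leading order. The constrained state is a helix of constant length $\msp$, so translational invariance is broken, and the droplet law fails at the edge. For classical reflection positive models with positive couplings, we obtained the exact hump at $\alpha=2$, and its order $L^{d-2}$ in the short-range case.

\end{document}
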